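\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A Short Proof of the Orbit Theorem\\for Subcartesian Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orbits of an arbitrary family of vector fields on a subcartesian space are
shown to be immersed manifolds by means of one lemma, which follows from the
rank theorem of calculus. This gives \'{S}niatycki's theorem on locally
complete families and its extension to all families in a single step. The
construction uses no distribution, no enlargement of the family, and no orbit
theorem for manifolds.
\end{abstract}

\noindent\textbf{Contents}

\medskip

1. Introduction

2. Subcartesian spaces

3. Families of vector fields

4. Orbits and integral manifolds

\section{Introduction}

Reduction of symmetries, in mechanics as well as in control theory, often leads
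to spaces that are not manifolds. Many of them are subcartesian in the sense of
Aronszajn, \cite{aronszajn}. Such a space is a differential space of Sikorski,
\cite{sikorski}, modelled locally on arbitrary subsets of $\mathbb{R}^{n}$.
\'{S}niatycki, \cite{sniatycki}, extended to these spaces the orbit theorem of
Sussmann, \cite{sussmann}, and Stefan, \cite{stefan}. He used it to recover the
strata and the symplectic leaves of a reduced phase space from its Poisson
algebra. Our purpose is to give a short proof of his theorem.

Let $\mathcal{F}$ be a family of vector fields on a subcartesian space $S$, and
let $\varphi_{t}^{X}$ denote the flow of $X$. The orbit of $\mathcal{F}$
through $x$ is the union of the images of the maps
\[
(t_{1},\ldots,t_{m})\mapsto
(\varphi_{t_{m}}^{X^{m}}\circ\cdots\circ\varphi_{t_{1}}^{X^{1}})(x),
\qquad X^{1},\ldots,X^{m}\in\mathcal{F}.
\]
It carries the finest topology $\mathcal{T}$ for which these maps are
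continuous. The family is locally complete if the push-forward of any member by
the flow of any member agrees, near each point where it is defined, with a
member of $\mathcal{F}$.

\begin{description}
\item[Main Theorem.] Let $M$ be an orbit of any family $\mathcal{F}$ of vector
fields on a subcartesian space $S$. Then $(M,\mathcal{T})$ is connected,
Hausdorff and second countable, and it has exactly one smooth manifold
structure for which the inclusion into $S$ is a smooth immersion. If
$\mathcal{F}$ is locally complete, then
$T_{y}M=\mathrm{span}\{X(y)\mid X\in\mathcal{F}\}$ for every $y\in M$.
\end{description}

\noindent This contains the Main Theorem of \cite{sniatycki}, its precise form
(Theorem 3 there), and its extension to arbitrary families (Theorem 5 there).
The Example in Section 4 shows that uniqueness has to be understood as stated
here, with the inclusion an immersion.

The proof in \cite{sniatycki} first shows that the distribution spanned by a
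locally complete family has constant dimension along orbits. It then builds
local integral manifolds from flows of vector fields extended to
$\mathbb{R}^{n}$, and glues them. To reach arbitrary families, it proves that
the family of all vector fields on $S$ is locally complete, and applies
Sussmann's theorem inside the orbits of that family. For later accounts see
\cite{book} and \cite{watts}. When $S$ is a manifold, there is a short proof by
McKay, \cite{mckay}. It enlarges the family so that it is closed under
push-forwards, shows that all its members are tangent to certain discs, and
deduces that their flows locally preserve these discs.

Here we neither enlarge the family nor prove tangency. We take a disc of the
greatest dimension that can be traced out by composing flows. Moving this disc
by further flows cannot sweep out anything of greater dimension, so the disc
can only slide along itself. This is Lemma 3, from which the atlas, the
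topology and the tangent spaces of the orbit are read off. A vector field on
$\mathbb{R}^{n}$ is needed only for the basic properties of a single flow.
Local completeness is needed only in the last paragraph of the proof.

The maps above and the topology $\mathcal{T}$ are due to Sussmann. The use of
compositions of maximal rank is borrowed from control theory, see Krener,
\cite{krener}. On manifolds it has been combined with the rank theorem, and
with the insertion of a composition of flows next to its inverse, to prove the
orbit theorem. The closest such argument known to us is Sontag's,
\cite{sontag}; see also \cite{jurdjevic}. We claim no novelty for this device.
Our contribution is to observe that it involves only maps from Cartesian spaces
into $S$, so that the singularities of $S$ play no part in it, and to reduce
the whole theorem to one statement about such maps. Smoothness of flows on
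subsets of $\mathbb{R}^{n}$ was proved by Karshon and Lerman,
\cite{karshon-lerman}. We prove the version that we need in Lemma 1. No result
about subcartesian spaces or orbits is assumed.

\section{Subcartesian spaces}

In this section we fix terminology and state the classical results to be used.

A differential space is a topological space $S$ with a set $C^{\infty}(S)$ of
real functions that generates the topology, is closed under composition with
smooth functions of finitely many variables, and contains every function that
agrees locally with its members. A subset of $S$ is a differential space whose
smooth functions are those that are locally restrictions of functions in
$C^{\infty}(S)$. A map is smooth if it pulls smooth functions back to smooth
functions.

A differential space $S$ is subcartesian if it is Hausdorff and each point has
an open neighbourhood $V$ diffeomorphic to a subset of some $\mathbb{R}^{n}$.
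We call $V$ a chart and identify it with that subset. As in \cite{sniatycki},
we assume that $S$ is second countable. The products $\mathbb{R}^{m}\times S$
are subcartesian, with charts $\mathbb{R}^{m}\times V$.

Two facts are immediate from these definitions. Since the topology is generated
by real functions, every neighbourhood of a point contains a closed one. A map
between subcartesian spaces is smooth if and only if it is continuous and, in
charts, is locally the restriction of a smooth map between Cartesian spaces.

Let $p$ be a smooth map from a manifold to $S$. Its differential at $a$ sends a
tangent vector $w$ to the derivation $f\mapsto w\cdot(f\circ p)$ of
$C^{\infty}(S)$ at $p(a)$. The rank of $p$ at $a$ is the rank of this linear
map, and $p$ is an immersion if all its differentials are injective. By the
chain rule, the differential has the same kernel as the Jacobian matrix of $p$
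in any chart containing $p(a)$. Thus the rank is the usual one, computed in any
chart. In particular, it does not change when $p$ is followed by a
diffeomorphism between open subsets of $S$.

Besides existence, uniqueness and smooth dependence of solutions of
differential equations in $\mathbb{R}^{n}$, we use the following two results.

\begin{description}
\item[Rank Theorem] (\cite{lee}, Theorem 4.12). If a smooth map from an open
subset of $\mathbb{R}^{m}$ to $\mathbb{R}^{n}$ has constant rank $k$, then each
point has a neighbourhood whose image is a $k$-dimensional embedded submanifold
of $\mathbb{R}^{n}$. If $k=m$, the map is locally an embedding.

\item[Poincar\'{e}--Volterra Lemma] (\cite{forster}, Lemma 23.2). A connected
Hausdorff locally Euclidean space is second countable if it admits a continuous
map with discrete fibres to a second countable Hausdorff space.
\end{description}

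\section{Families of vector fields}

In this section we recall what a vector field on $S$ is, and check that
compositions of flows are smooth maps with open domains.

Let $X$ be a derivation of $C^{\infty}(S)$. An integral curve of $X$ is a map
$c$ from an interval to $S$ such that
$\frac{d}{dt}f(c(t))=(X\cdot f)(c(t))$ for all $f\in C^{\infty}(S)$. Applying
this identity repeatedly shows that $c$ is smooth. An interval consisting of
one point is allowed.

Each point of $S$ lies in a chart $V\subseteq\mathbb{R}^{n}$ so small that its
coordinates are restrictions of functions $q_{i}\in C^{\infty}(S)$, and each
$X\cdot q_{i}$ agrees on $V$ with a function
$A_{i}\in C^{\infty}(\mathbb{R}^{n})$. As long as an integral curve stays in
$V$, it satisfies
\begin{equation}
\dot{z}=A(z),\qquad A=(A_{1},\ldots,A_{n}). \label{ode}
\end{equation}
Hence the set of times at which two integral curves agree is open in their
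common domain. It is also closed, because $S$ is Hausdorff. Therefore the
integral curves passing through $x$ at time $0$ fit together into a maximal
one, denoted by $t\mapsto\varphi_{t}(x)$. Shifting the parameter of a maximal
integral curve gives another one. So, if $\varphi_{t}(x)$ is defined, then
\begin{equation}
\varphi_{s}(\varphi_{t}(x))=\varphi_{s+t}(x), \label{group}
\end{equation}
each side being defined when the other is.

Following \cite{sniatycki}, we call $X$ a vector field if each point has an
open neighbourhood on which, for all $t$ in some interval
$(-\varepsilon,\varepsilon)$, the map $\varphi_{t}$ is defined and is a
diffeomorphism onto an open subset of $S$.

\begin{description}
\item[Lemma 1.] For a vector field $X$, the map $(t,y)\mapsto\varphi_{t}(y)$
has an open domain in $\mathbb{R}\times S$ and is smooth.
\end{description}

\noindent\textbf{Proof.} Given $x\in S$, take $V$ and $A$ as above, and let
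$\theta_{t}$ be the flow of (\ref{ode}) in $\mathbb{R}^{n}$. Choose an open set
$O\subseteq\mathbb{R}^{n}$ containing $x$ such that the closure of $W=O\cap V$
in $S$ lies in $V$. Choose $\varepsilon>0$ and an open neighbourhood
$U\subseteq W$ of $x$ such that, for $|t|<\varepsilon$ and $y\in U$, both
$\varphi_{t}(y)$ and $\theta_{t}(y)$ are defined and $\theta_{t}(y)\in O$.

Suppose that the curve through some $y\in U$ first leaves $W$, forwards or
backwards, at a time $t$ with $|t|<\varepsilon$. Between times $0$ and $t$ it
lies in $\overline{W}\subseteq V$, so it solves (\ref{ode}). Then
$\varphi_{t}(y)=\theta_{t}(y)\in O\cap V=W$, a contradiction. Thus $\varphi$
agrees with $\theta$ on $(-\varepsilon,\varepsilon)\times U$, and is smooth
there.

Now let $\varphi_{t}(x)$ be defined. Cover the compact arc from $x$ to
$\varphi_{t}(x)$ by finitely many such sets $U$, and take an integer $r$ such
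that $|t|/r$ is less than each corresponding $\varepsilon$. The $r$-fold
iterate $(s,y)\mapsto(\varphi_{s/r})^{r}(y)$ is defined and smooth near
$(t,x)$. By (\ref{group}), it equals $\varphi_{s}(y)$. \hfill$\Box$

\bigskip

Let $\mathcal{F}$ be a family of vector fields on $S$. For
$\xi=(X^{1},\ldots,X^{m})\in\mathcal{F}^{m}$ and
$T=(t_{1},\ldots,t_{m})\in\mathbb{R}^{m}$, put
\[
\xi_{T}=\varphi_{t_{m}}^{X^{m}}\circ\cdots\circ\varphi_{t_{1}}^{X^{1}}.
\]
For $m=0$ this is the identity. By Lemma 1, the map $(T,y)\mapsto\xi_{T}(y)$ is
smooth and has an open domain. The set $\mathcal{G}$ of all maps $\xi_{T}$ is
closed under composition. By (\ref{group}), it is also closed under inversion,
so its elements are diffeomorphisms between open subsets of $S$. The orbit of
$\mathcal{F}$ through $x$ is the set of points $g(x)$ with $g\in\mathcal{G}$.

For $g\in\mathcal{G}$ and $y$ in the range of $g$, the value $(g_{\ast}X)(y)$
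of the push-forward is the image of $X(g^{-1}(y))$ under the differential of
$g$. Equivalently, it is the velocity at $s=0$ of the curve
\begin{equation}
s\mapsto g(\varphi_{s}^{X}(g^{-1}(y))). \label{curve}
\end{equation}

\section{Orbits and integral manifolds}

In this section we prove the Main Theorem. Fix any family $\mathcal{F}$ and a
point $x\in S$, and let $M$ be the orbit through $x$.

By a \emph{probe} we mean a map
\[
p(u)=\xi_{\tau(u)}(x),
\]
defined on an open subset of a Cartesian space, where $\xi\in\mathcal{F}^{m}$
for some $m$ and $\tau$ is a smooth map to $\mathbb{R}^{m}$. Probes are smooth
maps to $S$ with values in $M$. A subset of $M$ belongs to $\mathcal{T}$
exactly when its preimage under every probe is open.

Concatenating sequences of vector fields shows that, if $p$ is a probe and
$g\in\mathcal{G}$, then
\begin{equation}
v\mapsto g(p(v))\qquad\text{and}\qquad
(u,v)\mapsto\xi_{\tau(u)}(g(p(v))) \label{concat}
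\end{equation}
are probes on the open sets where they are defined, for every $\xi$ and every
smooth $\tau$. It also shows that the probes, and hence $\mathcal{T}$, do not
depend on the choice of $x\in M$.

\begin{description}
\item[Lemma 2.] The ranks of probes have a finite maximum $k$. Every point of
$M$ lies in the image of a \emph{plaque}, by which we mean an injective probe
that is defined on an open subset of $\mathbb{R}^{k}$ and has rank $k$
everywhere.
\end{description}

\noindent\textbf{Proof.} Let $y\in M$, with a chart $V\subseteq\mathbb{R}^{n}$
around it. Given a probe $p$ and a point $a$ of its domain, some
$g\in\mathcal{G}$ takes $p(a)$ to $y$. The probe $g\circ p$ has the same rank
at $a$ as $p$. Hence all ranks are at most $n$, and the maximum $k$ is attained
by a probe at a point $a$ which it maps to $y$. Restrict this probe to a
$k$-plane through $a$ complementary to the kernel of its differential. On a
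small neighbourhood of $a$ in this plane, it is an injective immersion.
\hfill$\Box$

\begin{description}
\item[Lemma 3.] If $\psi$ is a plaque and $p$ is a probe, then
$\psi^{-1}\circ p$ has an open domain and is smooth.
\end{description}

\noindent\textbf{Proof.} Let $p(u)=\xi_{\tau(u)}(x)$, and suppose that
$p(a)=\psi(b)$. By (\ref{concat}), the formula
\[
\Phi(u,v)=\bigl(\xi_{\tau(u)}\circ\xi_{\tau(a)}^{-1}\bigr)(\psi(v))
\]
defines a probe near $(a,b)$. Since $\xi_{\tau(a)}^{-1}(\psi(b))=x$, we have
\[
\Phi(a,v)=\psi(v)\qquad\text{and}\qquad\Phi(u,b)=p(u).
\]
Work in a chart $V\subseteq\mathbb{R}^{n}$ around $\psi(b)$. The first identity
shows that the rank of $\Phi$ is at least $k$ at $(a,b)$, and hence nearby. It
is at most $k$ because $\Phi$ is a probe. By the Rank Theorem, $\Phi$ maps a
neighbourhood of $(a,b)$ onto a $k$-dimensional embedded submanifold $N$ of
$\mathbb{R}^{n}$. So $p$ near $a$ and $\psi$ near $b$ are smooth maps into $N$.
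Having rank $k$, the map $\psi$ takes a neighbourhood of $b$ diffeomorphically
onto a neighbourhood of $p(a)$ in $N$. Therefore $\psi^{-1}\circ p$ is defined
and smooth near $a$. \hfill$\Box$

\begin{description}
\item[Theorem 1.] The space $(M,\mathcal{T})$ is connected, Hausdorff and
second countable. It has a unique smooth manifold structure for which the
inclusion into $S$ is a smooth immersion. Every probe is a smooth map to this
manifold.
\end{description}

\noindent\textbf{Proof.} The images of plaques cover $M$ by Lemma 2. Plaques
are probes, so Lemma 3 shows that their transition maps have open domains and
are smooth. Thus the inverses of plaques form a smooth atlas on the set $M$.
Again by Lemma 3, every probe is a smooth map to $M$. Hence a set that is open
for the atlas has open preimages under all probes, and belongs to
$\mathcal{T}$. Conversely, a set in $\mathcal{T}$ has open preimages under all
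plaques, so it is open for the atlas.

The inclusion of $M$ into $S$ is a smooth immersion because every plaque is
one. In particular it is continuous, so $M$ is Hausdorff. Every point of $M$ is
joined to $x$ by finitely many arcs of integral curves. These curves are
probes, so $M$ is connected. The Poincar\'{e}--Volterra Lemma, applied to the
inclusion, shows that $M$ is second countable.

Finally, take two smooth structures on $(M,\mathcal{T})$ for which the
inclusion is an immersion. Each point has a $\mathcal{T}$-open neighbourhood
which the inclusion, read in a chart of $S$, embeds in $\mathbb{R}^{n}$ for
both structures. On this neighbourhood, both coincide with the structure of its
image as an embedded submanifold. So they are equal. \hfill$\Box$

\bigskip

Since the inclusion is an immersion, we may regard $T_{y}M$ as a space of
derivations of $C^{\infty}(S)$ at $y$.

\begin{description}
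\item[Theorem 2.] For $y\in M$, the space $T_{y}M$ is spanned by the vectors
$(g_{\ast}X)(y)$, where $X\in\mathcal{F}$ and $g\in\mathcal{G}$ has $y$ in its
range. If $\mathcal{F}$ is locally complete, then $T_{y}M$ is spanned by the
vectors $X(y)$ with $X\in\mathcal{F}$. In that case $M$ is an integral manifold
of the distribution spanned by $\mathcal{F}$.
\end{description}

\noindent\textbf{Proof.} The curves (\ref{curve}) are probes, so their
velocities $(g_{\ast}X)(y)$ lie in $T_{y}M$. Conversely, $T_{y}M$ is the image
of the differential of a plaque $u\mapsto\xi_{\tau(u)}(x)$. By the chain rule,
it lies in the span of the partial derivatives of $T\mapsto\xi_{T}(x)$ at some
$T$ with $\xi_{T}(x)=y$. Replacing $t_{i}$ by $t_{i}+s$ gives the curve
(\ref{curve}) with $X=X^{i}$ and
$g=\varphi_{t_{m}}^{X^{m}}\circ\cdots\circ\varphi_{t_{i+1}}^{X^{i+1}}$. So the
$i$-th partial derivative is $(g_{\ast}X^{i})(y)$, and the first assertion
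follows.

If $\mathcal{F}$ is locally complete, the differential of each
$\varphi_{t}^{X}$ with $X\in\mathcal{F}$ takes values of members of
$\mathcal{F}$ to values of members of $\mathcal{F}$. The same is then true of
every $g\in\mathcal{G}$. Since $\mathcal{G}$ contains the identity, the vectors
$(g_{\ast}X)(y)$ are exactly the vectors $Z(y)$ with $Z\in\mathcal{F}$.
\hfill$\Box$

\bigskip

Theorems 1 and 2 together give the Main Theorem.

\begin{description}
\item[Example.] Smoothness of the inclusion alone does not determine the
manifold structure. Let $S=\mathbb{R}$ and $\mathcal{F}=\{d/dx\}$, so that
$M=\mathbb{R}$ with its usual topology. The coordinate $u=x^{1/3}$ defines a
second smooth structure on $M$. For it the inclusion $u\mapsto u^{3}$ is smooth
but is not an immersion. The uniqueness assertion in Theorem 3 of
\cite{sniatycki} must therefore be read as referring to immersed manifolds, as
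the notion of an integral manifold presupposes.

\item[Remark.] Members of $\mathcal{F}$ need not be defined on all of $S$.
Lemma 1 applies to a vector field on any open subspace, and Section 4 is
unchanged. Thus the same proof gives the orbit theorem for local vector fields
of \cite{control}.
\end{description}

\end{document}
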